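\documentclass[11pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corol}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{assum}{Assumption}[section]
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\artanh}{artanh}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\dpr}{d_{\mathrm{prod}}}
\newcommand{\dun}{d_{\mathrm{unif}}}

\begin{document}

\begin{frontmatter}
\title{Exact value and stability of the echo index\\ in input-driven recurrent neural networks}
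\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The echo index counts the stable responses of a driven recurrent neural network (RNN). Known contraction arguments produce $n$ responses, but do not exclude others. Here we show that, for $\tanh$ networks of any size with generic recurrent weights and full input rank, small perturbations of the input create no further response if and only if every chain transitive set away from the $n$ responses carries a dominating bundle on which volume expands. For networks with two neurons, networks that do not expand area, excitatory networks, and symmetric networks near a constant input, this gives a necessary and sufficient condition for the echo index to remain exactly $n$. In the first three classes the inputs may have any amplitude. An example shows that the sufficiency result for smooth planar systems fails in dimension three.
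\end{abstract}
\begin{keyword}
Nonautonomous dynamical systems \sep Recurrent neural networks \sep Echo index \sep Multistability \sep Dominated splitting.
\end{keyword}
\end{frontmatter}

\tableofcontents

\section{Introduction}

What a recurrent neural network (RNN) computes from an input sequence is determined by the solutions that attract its trajectories. The \emph{echo state property} \cite{jaeger,mj} describes the case of a single solution. Ceni, Ashwin, Livi and Postlethwaite \cite{calp} introduced the \emph{echo index} for networks with several: the index is $n$ if $n$ \emph{uniformly attracting entire solutions} (UAESs) account for almost every initial state, uniformly in time.

The existence theorems of \cite{calp} are local. A convex invariant region of contraction contains a UAES \cite[Theorem 4.1]{calp}, and so $n$ contracting fixed points give \emph{at least} $n$ UAESs under low-amplitude inputs \cite[Theorem 4.3 and Corollary 4.4]{calp}. The authors expect that the index is then typically equal to $n$. They also suggest that a well-defined index might be stable under uniformly small changes of the input \cite[Section 4.4]{calp}. Ashwin and Ceni \cite{ac} state the first expectation as well, and prove a lower bound and a criterion for index one under slowly switching inputs. Ortega and Rossmannek \cite{or} show that the number of \emph{all} solutions is generically constant, but that count includes repelling solutions and is usually infinite for a multistable network.

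In this paper, we determine when the lower bound is exact and remains so under perturbation. The answer depends on the dynamics on the basin boundaries, through an expansion condition that we call (E). Without it, both expectations fail, already for two neurons.

Several ideas come from smooth dynamics. Condition (E) is one half of the volume hyperbolicity of Bonatti, D\'iaz and Pujals \cite{bdp}, who, following Ma\~n\'e \cite{mane}, create sinks in its absence by arbitrary $C^1$ perturbations of a map. Here the map is fixed and only its input can be changed. We combine a controllability property of $\tanh$ networks with Selgrade's theorem \cite{selgrade} and with a device of Bochi and Viana \cite{bv} and Bochi and Morris \cite{bm} for equalising singular values. In the other direction, time-dependent perturbations have been studied for hyperbolic systems \cite{franks,liu,kawan} and for unstable fixed points \cite{mb}. Our estimates do not assume hyperbolicity. They adapt the Bowen--Ruelle volume lemma \cite{bowen}, its counterpart under domination \cite{cyz}, and arguments for mostly contracting systems \cite{pliss,bonv}.

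Section~\ref{sec:nds} fixes the setting and Section~\ref{sec:resp} introduces condition (E). The results are in Section~\ref{sec:results}: (1) Theorem~\ref{thm:nonew} shows that (E) excludes additional responses; (2) Theorem~\ref{thm:new} proves the converse for generic $\tanh$ networks with full input rank; (3) Theorem~\ref{thm:exact} gives the exact index for four classes of systems; and (4) Theorem~\ref{thm:main} and Corollary~\ref{cor:single} combine these into a characterisation of stability. Section~\ref{sec:ex} contains examples and counterexamples, and Section~\ref{sec:concl} says what remains open. Two technical proofs are in the appendices.

\section{Input-driven dynamics and the echo index}
\label{sec:nds}

\subsection{Input-driven systems}

We consider systems $x[k+1]=G(u[k+1],x[k])$, with states in a compact box $X\subset\bR^N$ and inputs in a compact set $U\subset\bR^{N_i}$. Lebesgue measure on $X$ is denoted by $\lambda$.

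\begin{assum}\label{as:standing}
$G$ is $C^1$ on a neighbourhood of $U\times X$. Each $G(u,\cdot)$ maps $X$ injectively into its interior and has invertible derivative.
\end{assum}

This is assumed throughout. It is somewhat stronger than the local invertibility assumed in \cite{calp}. The main example is the RNN
\begin{equation}\label{eq:rnn}
G(u,x)=\tanh(Wx+W_{in}u),\qquad X=[-1,1]^N,
\end{equation}
with $W$ invertible. Linear output feedback can be absorbed in $W$.

On $\cU=U^\bZ$ we have the shift $\sigma$ and the metrics
\[
\dpr(\bu,\bv)=\sum_k2^{-|k|}|u[k]-v[k]|,\qquad \dun(\bu,\bv)=\sup_k|u[k]-v[k]|.
\]
Topological terms refer to $\dpr$ unless stated otherwise, and $\omega(\bu)$ is the set of limit points of $\sigma^k\bu$ as $k\to+\infty$. The compact space $\cU\times X$ carries the maximum metric and the injective skew product $F(\bu,x)=(\sigma\bu,G(u[1],x))$. We write
\[
F^k(\bu,x)=(\sigma^k\bu,\Phi(k,\bu,x)),\qquad D^k(\bu,x)=D_x\Phi(k,\bu,x),\qquad D=D^1.
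\]
The fibre of $Y\subset\cU\times X$ over $\bu$ is $Y_\bu$. If $Y$ is closed, then $\bu\mapsto\lambda(Y_\bu)$ is upper semicontinuous. For a matrix $B$, the norm $\|\wedge^kB\|$ is the product of its $k$ largest singular values.

Fix a nonempty compact set $\cV=\sigma\cV\subset\cU$ of unperturbed inputs. The perturbed inputs form the compact shift-invariant sets
\[
\cV_r=\{\bv\in\cU:\ \dpr(\sigma^k\bv,\cV)\le r\text{ for all }k\in\bZ\},\qquad \cV_0=\cV.
\]
Every input within uniform distance $r/3$ of $\cV$ lies in $\cV_r$. If $\cV=U_0^\bZ$ for a compact $U_0\subset U$, then every element of $\cV_r$ is within uniform distance $r$ of $\cV$. Low-amplitude inputs correspond to $U_0=\{u_0\}$.

\subsection{The echo index}

\begin{defn}[\cite{calp}]
Let $\{x[k]\}_{k\in\bZ}$ be an entire solution for $\bu$. A family of compact sets with $G(u[k+1],B[k])\subset B[k+1]$ is \emph{uniformly attracted} to it if
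\[
\lim_{k\to\infty}\ \sup_{j\in\bZ}\ \sup_{y\in B[j]}|\Phi(k,\sigma^j\bu,y)-x[j+k]|=0.
\]
The solution is a \emph{UAES} if each $B[k]$ can be taken to be a neighbourhood of $x[k]$. The input has \emph{echo index} $\cI(\bu)=n$ if there are UAESs $x_1,\dots,x_n$, with $\inf_k|x_i[k]-x_j[k]|>0$ for $i\ne j$, which for every $\eta>0$ uniformly attract neighbourhoods $B_i^\eta[k]$ satisfying
\[
\lambda\Bigl(X\setminus\bigcup_iB_i^\eta[k]\Bigr)<\eta\qquad\text{for all }k\in\bZ.
\]
If there is no such $n$, the index is \emph{indefinite}.
\end{defn}

Two trajectories are \emph{asymptotic} if their distance tends to zero as $k\to+\infty$. Asymptotic UAESs represent the same response.

\section{Stable responses and their basin boundaries}
\label{sec:resp}

\subsection{Continuation of responses}

\begin{defn}
An \emph{$n$-fold response} over $\cV$, where $n\ge1$, is a compact set $A=F(A)\subset\cV\times X$ such that each fibre $A_\bu$, $\bu\in\cV$, consists of $n$ points whose mutual distances are bounded below uniformly in $\bu$, and $\|D^m\|<1$ on $A$ for some $m\ge1$.
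\end{defn}

For $\cV=U_0^\bZ$, any $n$ disjoint regions as in \cite[Theorem 4.1]{calp} give such a set. For a constant input, so does any finite union of hyperbolic attracting periodic orbits. From now on an $n$-fold response $A$ is fixed. The following routine lemma is proved in \ref{app:cont}.

\begin{lem}\label{lem:cont}
For some $r_0>0$ there is an $n$-fold response $\hat A$ over $\cV_{r_0}$ that coincides with $A$ over $\cV$. Its fibres depend continuously on the input.
\end{lem}

We always take $r\le r_0$. For $\bv\in\cV_r$, the points of $\hat A_\bv$ lie on $n$ uniformly separated entire solutions $a_1^\bv,\dots,a_n^\bv$. By continuity of $D^m$, there is $\rho>0$ such that the closed $\rho$-ball around $a_i^\bv[k]$ lies in $X$ and is attracted to $a_i^\bv$ exponentially, uniformly in $i$, $k$ and $\bv$. Let
\[
K^r=\{(\bv,x)\in\cV_r\times X:\ \dist(\Phi(k,\bv,x),\hat A_{\sigma^k\bv})\ge\rho\text{ for all }k\ge0\}.
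\]
This set is compact and forward invariant. Its fibre $K_\bv$ consists of the states whose trajectories are asymptotic to none of the $a_i^\bv$.

\begin{lem}\label{lem:index}
Let $0\le r\le r_0$.
\begin{itemize}
\item[(i)] If $\lambda(K_\bv)=0$ for all $\bv\in\cV_r$, then $\cI=n$ on $\cV_r$.
\item[(ii)] If $\bv\in\cV_r$ has a definite index, then $\cI(\bv)\ge n$. Equality holds if every UAES is asymptotic to some $a_i^\bv$.
\item[(iii)] If $\bv\in\cV_r$ and $\cI(\bv)=n$, then $\lambda(K_\bw)=0$ for all $\bw\in\{\bv\}\cup\omega(\bv)$.
\end{itemize}
\end{lem}

\begin{proof}
(i) Define $K_{\bv,T}$ like $K_\bv$, using only the times $0\le k\le T$. The functions $\bv\mapsto\lambda(K_{\bv,T})$ are upper semicontinuous and decrease to zero on the compact set $\cV_r$. By Dini's theorem they converge uniformly.

Fix $\bv$. Let $Y_i[k]$ be the union over $j\le k$ of the images at time $k$ of the closed $\rho$-balls around $a_i^\bv[j]$. All but finitely many of these images lie in the ball with $j=k$. So $Y_i[k]$ is compact, and the family is positively invariant and uniformly attracted to $a_i^\bv$. The same then holds for the neighbourhoods
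\[
B_i[k]=\{x:\Phi(T,\sigma^k\bv,x)\in Y_i[k+T]\}.
\]
These cover $X\setminus K_{\sigma^k\bv,T}$, and it suffices to take $T$ large.

(ii) Let $x_1,\dots,x_l$ realise the index. Almost every trajectory is asymptotic to one of them. Each $a_i^\bv$ attracts a ball, so it is asymptotic to some $x_j$. Both families are uniformly separated. Hence $l\ge n$, with equality exactly when each $x_j$ is asymptotic to some $a_i^\bv$.

(iii) The last statement gives $\lambda(K_\bv)=0$. Let $\bw\in\omega(\bv)$ and $\eta>0$. Choose $T$ such that $\Phi(T,\sigma^k\bv,B_i^\eta[k])$ lies within $\rho/4$ of $x_i[k+T]$ for all $i,k$. For large $k$ this set lies within $\rho/2$ of $\hat A_{\sigma^{k+T}\bv}$. If $\sigma^k\bv$ is also close enough to $\bw$, then by uniform continuity every point of $\Phi(T,\sigma^k\bv,K_\bw)$ is farther than $\rho/2$ from that fibre. So $K_\bw$ misses $\bigcup_iB_i^\eta[k]$, and $\lambda(K_\bw)<\eta$.
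\end{proof}

In particular, $\cI=n$ on $\cV$ is equivalent to the following condition on the basins:
\begin{itemize}
\item[(B)] $\lambda(K_\bu)=0$ for every $\bu\in\cV$.
\end{itemize}

\subsection{Expansion on chain transitive sets}

An \emph{$\varepsilon$-chain} is a sequence $c_0,\dots,c_q$, $q\ge1$, with $\dist(F(c_k),c_{k+1})\le\varepsilon$. A nonempty compact set $C=F(C)$ is \emph{chain transitive} if, for every $\varepsilon>0$, any two of its points are joined by an $\varepsilon$-chain in $C$. It is standard that $\omega$-limit sets are chain transitive, and so are Hausdorff limits of chain transitive sets; see \cite{conley}.

\begin{defn}\label{def:exp}
A chain transitive set $C$ is \emph{expanding} if there are a continuous $D$-invariant splitting $\bR^N=E_c\oplus H_c$ over $C$, with $\dim E_c=d\ge1$, and an integer $m\ge1$ such that, for all $c\in C$,
\[
\|D^m(c)|_{H_c}\|\,\|(D^m(c)|_{E_c})^{-1}\|\le\tfrac12,\qquad |\det D^m(c)|_{E_c}|\ge2.
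\]
The first inequality says that $E$ \emph{dominates} $H$. We allow $H=\{0\}$.
\end{defn}

Individual vectors in $E$ may be contracted, and vectors in $H$ may be expanded. Like (B), our main condition involves only the unperturbed inputs:
\begin{itemize}
\item[(E)] Every chain transitive subset of $K^0$ is expanding.
\end{itemize}

\begin{lem}\label{lem:local}
Suppose a number $\delta_C>0$ is given for every chain transitive $C\subset K^0$. Then there are $r>0$ and finitely many such sets $C_i$ with the following property: every orbit in $K^r$ eventually stays within $\delta_{C_i}$ of a single $C_i$.
\end{lem}

\begin{proof}
The chain transitive subsets of $K^r$ form a compact family $\mathcal C_r$ in the Hausdorff metric, and $\bigcap_{r>0}\mathcal C_r=\mathcal C_0$. The open families $\{C':\max_{z\in C'}\dist(z,C)<\delta_C\}$ cover $\mathcal C_0$. A finite subcover also covers $\mathcal C_r$ for some $r>0$. Apply this to the $\omega$-limit set of the orbit.
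\end{proof}

\section{Theoretical results}
\label{sec:results}

\subsection{Expansion excludes additional responses}
\label{sec:frames}

We first set up coordinates near an expanding set $C$. Replacing $m$ by a multiple, assume that the first quantity in Definition~\ref{def:exp} is at most $1/4$ and that $j(c):=|\det D^m(c)|_{E_c}|\ge4$. Choose linear maps $L_c:\bR^N\to\bR^d\times\bR^{N-d}$ taking $E_c$ and $H_c$ isometrically onto the two factors. On the product we use
\[
|(\xi,\eta)|_*=\max(|\xi|,|\eta|),\qquad \cK=\{(\xi,\eta):|\eta|\le|\xi|\}.
\]
The norms of $L_c$ and $L_c^{-1}$ are bounded by a constant $M_0$.

For an input $\bv\in\cU$ write $y_t=\Phi(mt,\bv,y)$. Given $\delta>0$, we say that a sequence $c_0,\dots,c_T$ in $C$ \emph{guides} $y$ if $\dist(F^{mt}(\bv,y),c_t)\le\delta$ for $0\le t\le T$. We take $\delta$ smaller than the distances from $C$ to $A$ and to $\cU\times\partial X$.

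If the sequence guides some point and $\delta$ is small, then $c_{t+1}$ is close to $F^m(c_t)$. By continuity of the splitting, $L_{c_{t+1}}L_{F^m(c_t)}^{-1}$ is then close to a block diagonal orthogonal matrix. So for any $\varepsilon>0$ we can choose $\delta$ such that the matrices
\begin{equation}\label{eq:blocks}
L_{c_{t+1}}D^m(z)L_{c_t}^{-1},\qquad \dist(z,c_t)\le\delta,
\end{equation}
are all within $\varepsilon$ of one matrix $\diag(P_t,Q_t)$, whose blocks have the singular values of $D^m(c_t)$ on $E$ and $H$. The same holds for their averages along segments, which transport the differences $L_{c_t}(y_t-y_t')$ between guided trajectories.

Given $0<\kappa\le\log2$, we take $\varepsilon$ so small that all these matrices have two properties. They map $\cK$ into itself. On every $d$-plane in $\cK$, they multiply the volume of the $\xi$-projection by at least $e^{-\kappa}j(c_t)\ge2$. Unless stated otherwise, $\kappa=\log 2$.

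\begin{lem}\label{lem:upper}
The points guided by $c_0,\dots,c_T$ form a set of measure at most $M_1e^{\kappa T}\prod_{t<T}j(c_t)^{-1}$, where $M_1$ is independent of $\bv$, $T$ and the sequence.
\end{lem}

\begin{proof}
Intersect the set with an affine plane parallel to $E_{c_0}$. In the coordinates $L_{c_t}$, the difference of two points of this slice stays in $\cK\setminus\{0\}$. So the map sending $y$ to the $\xi$-component of $L_{c_T}y_T$ is injective on the slice. Its image is uniformly bounded and its Jacobian is at least $\prod_{t<T}e^{-\kappa}j(c_t)$. The change of variables formula and Fubini's theorem give the bound.
\end{proof}

\begin{thm}\label{thm:nonew}
If (E) holds, there is $r>0$ such that, for every $\bv\in\cV_r$, each UAES is asymptotic to one of $a_1^\bv,\dots,a_n^\bv$. In particular, $\cI(\bv)$ is either $n$ or indefinite.
\end{thm}

\begin{proof}
Apply Lemma~\ref{lem:local} with $\delta_C=\delta/2$, where $\delta$ is chosen for $C$ as above. A UAES asymptotic to no $a_i^\bv$ gives an orbit in $K^r$, which eventually stays within $\delta/2$ of an expanding set. The image of its neighbourhood $B[0]$ at a sufficiently late time has positive measure, and is guided for all time by a single sequence. This contradicts Lemma~\ref{lem:upper}. The last claim follows from Lemma~\ref{lem:index}(ii).
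\end{proof}

\subsection{Additional responses in RNNs without expansion}

A converse requires the input to act on the network. We use the following hypothesis.

\begin{assum}\label{as:rnn}
$G$ is the RNN \eqref{eq:rnn}, every square submatrix of $W$ is nonsingular, $W_{in}$ has rank $N$, and the inputs in $\cV$ take values in the interior of $U$.
\end{assum}

The condition on $W$ holds on an open dense set of full measure.

Let $C\subset K^0$ be chain transitive, so that $F|_C$ is a chain transitive homeomorphism. We use the following part of Selgrade's theorem (\cite{selgrade}, \cite[Section 5.2]{ck}; the version for maps follows by suspension). \emph{There is a continuous invariant splitting $E\oplus H$ over $C$, with $d=\dim E\ge1$, such that $E$ dominates $H$ and the map induced by $(F,D)$ on $C\times\mathbb P^{N-1}$ is chain transitive on the projectivised bundle $\mathbb PE$.}

Fix $p\in C$ and $0<\varepsilon<1/2$. Call a diagonal matrix a \emph{damping} if its diagonal entries lie in $[1-\varepsilon,1]$. Let $\cS$ be the semigroup of all products
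\begin{equation}\label{eq:prod}
\Lambda_{q-1}D(c_{q-1})\cdots\Lambda_0D(c_0),
\end{equation}
where $c_0,\dots,c_q$ is an $\varepsilon$-chain in $C$ from $p$ to $p$ and the $\Lambda_k$ are dampings.

\begin{lem}\label{lem:steer}
Under Assumption~\ref{as:rnn} there is $M$ such that, for all nonzero $w\in\bR^N$ and $w'\in E_p$, some $R\in\cS$ with $\|R\|\le M$ maps $w$ to a multiple of $w'$.
\end{lem}

\begin{proof}
For $c\in C$ we have $D(c)=SW$ and $D(F(c))=S'W$, with $S$ and $S'$ diagonal and invertible. For a unit vector $w$, consider the map
\[
(\Lambda,\Lambda')\longmapsto\Lambda'S'W\Lambda SWw
\]
on pairs of diagonal matrices. Put $a=SWw$, and let $I$ and $J$ be the supports of $a$ and $Wa$. The derivative at the pair of identity matrices has image $S'(W\bR^I+\bR^J)$.

The submatrix of $W$ with rows outside $J$ and columns in $I$ annihilates the nonzero vector $a|_I$. Since it has maximal rank, it has fewer rows than columns and is surjective. Hence $W\bR^I+\bR^J=\bR^N$, and the map is a submersion at this pair. Multiplying $\Lambda$ and $\Lambda'$ by $1-\varepsilon/2$ does not change directions. By the inverse function theorem and compactness, there is therefore $\gamma>0$, independent of $c$ and $w$, such that two dampings can produce any direction within $\gamma$ of that of $D^2(c)w$.

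In $C\times\mathbb P^{N-1}$ there are arbitrarily fine chains of length at least two from $(p,[w])$ to $(p,[w'])$. Indeed, one small jump leaves $\mathbb PH$, the orbit then approaches $\mathbb PE$ by domination, and $\mathbb PE$ is chain transitive. For a given fineness the lengths can be bounded independently of $w$ and $w'$, by using a finite net of endpoints.

Cut such a chain into blocks of two or three steps, and replace each block by the true orbit of its first point. If the chain was fine enough, the jumps at the ends of blocks are smaller than $\min(\varepsilon,\gamma)$. Dampings in the last two steps of each block realise the jump in direction. The resulting product is $R$.
\end{proof}

The replacement of $B$ by $BRB$ in the next proof is the device of \cite{bv,bm}.

\begin{lem}\label{lem:contract}
Under Assumption~\ref{as:rnn}, if $C$ is not expanding then $\cS$ contains a matrix of norm less than one.
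\end{lem}

\begin{proof}
Call $(\alpha_1,\dots,\alpha_d)\in\bR^d$ \emph{attainable} if there are $B_i\in\cS$ and $t_i\to\infty$ with
\[
\limsup_i t_i^{-1}\log\|\wedge^kB_i\|\le\alpha_k,\qquad 1\le k\le d.
\]
Put $\alpha_0=0$. It suffices to attain a vector with $\alpha_1<0$.

Since $C$ is not expanding, for arbitrarily large $t$ there is $c\in C$ with $|\det D^t(c)|_{E_c}|<2$. By domination, $\|\wedge^dD^t(c)\|$ is bounded independently of $t$. Join $p$ to $c$, and $F^t(c)$ to $p$, by $\varepsilon$-chains of bounded length. Use the scalar damping $1-\varepsilon$ along the orbit segment between them. This gives an attainable vector with $\alpha_d=d\log(1-\varepsilon)<0$.

We claim that, for $1\le k<d$, replacing $\alpha_k$ by $(\alpha_{k-1}+\alpha_{k+1})/2$ preserves attainability. Let $B=O_1\Sigma O_2$ be a singular value decomposition of $B\in\cS$, with singular values $\mu_1\ge\dots\ge\mu_N$. The space $O_2^{-1}\langle e_{k+1},\dots,e_N\rangle$ meets $E_p$ nontrivially, because $k<d$. By Lemma~\ref{lem:steer}, some $R\in\cS$ with $\|R\|\le M$ maps $O_1e_1$ into this space. The leading $k\times k$ minor of $R'=O_2RO_1$ then vanishes.

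The entries of $\wedge^k(\Sigma R'\Sigma)$ are the minors of $R'$, with row set $I$ and column set $J$, multiplied by $\prod_{i\in I}\mu_i\prod_{j\in J}\mu_j$. The entry with $I=J=\{1,\dots,k\}$ is zero. Hence, for a constant $M'$,
\[
\|\wedge^k(BRB)\|\le M'(\mu_1\cdots\mu_k)(\mu_1\cdots\mu_{k-1}\mu_{k+1})=M'\|\wedge^{k-1}B\|\,\|\wedge^{k+1}B\|.
\]
Also $\|\wedge^l(BRB)\|\le M^l\|\wedge^lB\|^2$ for all $l$. Replacing $B_i$ by $B_iR_iB_i$ and $t_i$ by $2t_i$ proves the claim.

Performing this operation for $k=1,\dots,d-1$ in turn multiplies $\max_k|\alpha_k-k\alpha_d/d|$ by at most $1-2^{1-d}$. After finitely many rounds, $\alpha_1<0$.
\end{proof}

\begin{thm}\label{thm:new}
Suppose Assumption~\ref{as:rnn} holds and (E) fails. Then for every $r>0$ there is a periodic input $\bv\in\cV_r$ with an exponentially attracting periodic solution that stays at positive distance from $a_1^\bv,\dots,a_n^\bv$. In particular, $\lambda(K_\bv)>0$ and $\cI(\bv)\ne n$.
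\end{thm}

\begin{proof}
Let $C\subset K^0$ be chain transitive and not expanding. For small $\varepsilon$, take a product \eqref{eq:prod} of norm less than one, and extend $c_k=(\bu^k,x_k)$ and $\Lambda_k$ periodically. Put $\hat x_{k+1}=G(u^k[1],x_k)$, so that $D(c_k)=\diag(1-\hat x_{k+1}^2)W$, with squares taken componentwise. Define $y_{k+1}$ by
\[
\diag(1-y_{k+1}^2)=\Lambda_k\diag(1-\hat x_{k+1}^2),
\]
giving each component the sign of the corresponding component of $\hat x_{k+1}$ (either sign if that is zero). Corresponding components differ by at most $\sqrt\varepsilon$. With $W_{in}^\dagger$ a right inverse of $W_{in}$, set
\[
v[k+1]=u^k[1]+W_{in}^\dagger\bigl(\artanh y_{k+1}-\artanh\hat x_{k+1}-W(y_k-x_k)\bigr).
\]
Then $G(v[k+1],y_k)=y_{k+1}$, and the derivative of this step is $\Lambda_kD(c_k)$. So $\{y_k\}$ is a periodic solution whose monodromy matrix has norm less than one.

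As $\varepsilon\to0$, we have $v[k+1]-u^k[1]\to0$ uniformly in $k$, since all states involved lie in a fixed compact subset of $(-1,1)^N$. Because $\dpr(\sigma\bu^k,\bu^{k+1})\le\varepsilon$, it follows that $v[k+i]-u^k[i]\to0$ for each fixed $i$, uniformly in $k$. Hence $\bv\in\cU$ for small $\varepsilon$, and $(\sigma^k\bv,y_k)$ is uniformly close to $c_k$. This gives $\bv\in\cV_r$. It also gives the separation, as $C$ and $\hat A$ are disjoint compact sets. The last claim follows from Lemma~\ref{lem:index}(iii).
\end{proof}

\subsection{The exact value of the echo index}

Theorem~\ref{thm:nonew} leaves the possibility that a set of positive measure wanders near $K^0$ without converging to any UAES. For an expanding set $C$ put
\[
\Theta_{\delta'}(\bv)=\{x:\dist(F^k(\bv,x),C)\le\delta'\text{ for all }k\ge0\}.
\]
Call $C$ \emph{thin} if, for some $\delta'>0$, this set is null for every $\bv\in\cU$. We give two criteria for thinness.

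A set $S\subset C_\bu$ is \emph{$(k,s)$-separated} if the trajectories of any two of its points are more than $s$ apart at some time in $[0,k]$. Define the \emph{pressure}
\begin{equation}\label{eq:pressure}
P(C)=\sup_{s>0}\ \limsup_{k\to\infty}\frac1k\log\ \sup_{\bu,S}\ \sum_{x\in S}|\det D^k(\bu,x)|_E|^{-1},
\end{equation}
where $S$ runs over the $(k,s)$-separated subsets of $C_\bu$.

\begin{prop}\label{prop:pressure}
An expanding set with $P(C)<0$ is thin.
\end{prop}

\begin{proof}
In Section~\ref{sec:frames} take $\kappa$ with $mP(C)<-2\kappa$. Choose $T$ such that the inner supremum in \eqref{eq:pressure} is at most $e^{-2\kappa T}$ for $k=mT$ and $s=\delta/2$. For $\bu\in\cU$ let $S(\bu)$ be a maximal $(k,s)$-separated subset of $C_\bu$, possibly empty. Let $O(\bu)$ be the open set of points whose orbit stays at distance less than $\delta$ from that of some $(\bu,x)$, $x\in S(\bu)$, up to time $k$.

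The set $O(\bu)$ contains $\{\bu\}\times C_\bu$. By compactness it contains the part of $C$ over a closed neighbourhood of $\bu$, and finitely many of these neighbourhoods cover $\cU$. So there is $\delta'>0$ with the following property: for each $\bw\in\cU$, one set $O(\bu)$ contains all the points $(\bw,x)$ within $\delta'$ of $C$.

Apply this to $\bw=\sigma^{ik}\bv$ for $0\le i<q$, obtaining inputs $\bu^i$. Each point of $\Theta_{\delta'}(\bv)$ is guided for $qT$ steps by a concatenation of $F^m$-orbit segments starting in the sets $\{\bu^i\}\times S(\bu^i)$. Summing Lemma~\ref{lem:upper} over all concatenations gives
\[
\lambda(\Theta_{\delta'}(\bv))\le M_1(e^{\kappa T}e^{-2\kappa T})^q\longrightarrow0.\qedhere
\]
\end{proof}

The second criterion rests on a gap: if some input traps a positive volume near $C$, then a shift of it traps a volume bounded below by a fixed constant.

Suppose $G$ is $C^2$ and $d=1<N$. Let $\beta(z)=\|\wedge^2D^m(z)\|$, a positive continuous function. If $\theta$ is the least angle between $E$ and $H$, then $\|Q_t\|\,j(c_t)\sin\theta\le\beta(c_t)$. We choose $m$ with $j\sin\theta\ge16$, and then $\varepsilon$ and $\delta$ so small that, in addition to the earlier requirements,
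\begin{equation}\label{eq:Q}
\|Q_t\|+\varepsilon\le\beta(z)/8\qquad\text{whenever }\dist(z,c_t)\le\delta,
\end{equation}
and the matrices \eqref{eq:blocks} act on the slopes $\eta/\xi$ of vectors in $\cK$ with Lipschitz constant at most $1/2$.

Call $z=(\bv,x)$ \emph{$b$-good} if $\prod_{t<k}\beta(F^{mt}(z))\le b^k$ for all $k\ge0$. Put
\[
J_T(z)=\|D^{mT}(z)\|,\qquad B_T(z,s)=\{y\in X:|y_t-x_t|\le s\text{ for }0\le t\le T\}.
\]
The symbols $\lesssim$ and $\asymp$ denote bounds with constants independent of inputs, points and times. The next lemma is proved in \ref{app:vol}.

\begin{lem}\label{lem:vol}
Fix $0<s\le\delta/2$, and let the forward $F^m$-orbit of $z=(\bv,x)$ stay within $\delta/2$ of $C$. Then $J_{t+T}(z)\asymp J_t(z)J_T(F^{mt}(z))$. If $z$ is $4$-good, then
\[
\lambda(B_T(z,s))\asymp J_T(z)^{-1},\qquad J_T(\bv,y)\asymp J_T(z)\quad\text{for }y\in B_T(z,s).
\]
\end{lem}

\begin{prop}\label{prop:gap}
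Suppose $G$ is $C^2$, (B) holds, and either $N=2$ or $\|\wedge^2D_xG\|\le1$ on $U\times X$. Then every expanding $C\subset K^0$ with $d=1<N$ is thin.
\end{prop}

\begin{proof}
\emph{Step 1: good times are frequent.} For every $\bv$ and almost every $x$,
\[
\prod_{t<k}\beta(F^{mt}(\bv,x))\le2^k\qquad\text{for all large }k.
\]
This is clear if $\|\wedge^2D_xG\|\le1$. If $N=2$, the product is $|\det D^{mk}(\bv,x)|$. By injectivity its integral is at most $\lambda(X)$, and the Borel--Cantelli lemma applies.

Call $t$ a \emph{good time} for $x$ if $F^{mt}(\bv,x)$ is $3$-good. Following Pliss, put
\[
\ell_t=\max_{k\ge t}\sum_{i<k}\log\bigl(\beta(F^{mi}(\bv,x))/3\bigr).
\]
Then $\ell_0\ge0$, and $\ell_t\le-t\log(3/2)$ for large $t$. The difference $\ell_t-\ell_{t+1}$ vanishes unless $t$ is a good time, and never exceeds $b=\max(1,\max\log(3/\beta))$. So for almost every $x$ the good times have lower density at least $\nu=b^{-1}\log(3/2)$.

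\emph{Step 2: a ball with many good points.} Fix $0<s\le\delta/12$ such that $\beta(z')\le\frac43\beta(z)$ whenever $\dist(z,z')\le s$. Suppose $\lambda(\Theta_{\delta'}(\bv))>0$, where $\delta'\le\delta/4$. By Step 1, after shifting $\bv$ we may assume that the compact set $\Gamma$ of $3$-good points of $\Theta_{\delta'}(\bv)$ has positive measure. We omit $\bv$ from the notation for points at time zero.

The compact sets $\Gamma_t=\bigcup_{x\in\Gamma}B_t(x,s)$ decrease to a set $\Gamma'\supset\Gamma$. By compactness, the $F^m$-orbit of each point of $\Gamma'$ stays within $s$ of that of a single point of $\Gamma$. So these points are $4$-good, and their $F^m$-orbits stay within $\delta/2$ of $C$. Let $\Gamma'_t$ be the set of points of $\Gamma'$ for which $t$ is a good time. By Step 1 and Fatou's lemma, we can fix $t$ with
\[
\lambda(\Gamma'_t)\ge\tfrac\nu2\lambda(\Gamma'),\qquad \lambda(\Gamma_t)\le2\lambda(\Gamma').
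\]

Take a maximal set $\{x^i\}\subset\Gamma$ with $x^j\notin B_t(x^i,2s)$ for $i\ne j$. The sets $B_t(x^i,s)$ are disjoint subsets of $\Gamma_t$, and the sets $B_t(x^i,3s)$ cover $\Gamma'$. By Lemma~\ref{lem:vol},
\[
\sum_iJ_t(x^i)^{-1}\lesssim\lambda(\Gamma_t)\lesssim\lambda(\Gamma'_t)\le\sum_i\lambda\bigl(\Gamma'_t\cap B_t(x^i,3s)\bigr).
\]
Hence for one of these points, $x$, the set $Y=\Gamma'_t\cap B_t(x,3s)$ satisfies $J_t(x)^{-1}\lesssim\lambda(Y)$.

\emph{Step 3: the gap.} Let $\bw=\sigma^{mt}\bv$ and $T\ge1$. Take a maximal set $\{y^j\}\subset Y$ whose images $z^j=(\bw,y^j_t)$ satisfy $y^l_t\notin B_T(z^j,2s)$ for $l\ne j$. The sets $B_{t+T}(y^j,6s)$ cover $Y$. The points $z^j$ are $3$-good, and the sets $B_T(z^j,s)$ are disjoint. Lemma~\ref{lem:vol} gives
\[
1\lesssim J_t(x)\lambda(Y)\lesssim\sum_j\frac{J_t(x)}{J_{t+T}(y^j)}\lesssim\sum_j\frac1{J_T(z^j)}\lesssim\lambda\Bigl(\bigcup_jB_T(z^j,s)\Bigr).
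\]
Points of the last union stay within $\delta$ of $C$ for $T$ iterates of $F^m$. Letting $T\to\infty$, we find that
\[
\Omega_\bw=\{y:\dist(F^{mk}(\bw,y),C)\le\delta\text{ for all }k\ge0\}
\]
has measure at least some $\lambda_0>0$ that is independent of $\bv$ and $\delta'$. Note that $\dpr(\bw,\cV)\le\delta'$, because $\Gamma$ is nonempty.

For $\bu\in\cV$ we have $\Omega_\bu\subset K_\bu$, which is null by (B). By upper semicontinuity, $\lambda(\Omega_\bu)<\lambda_0$ on a neighbourhood of $\cV$. For small $\delta'$ this is a contradiction.
\end{proof}

\begin{thm}\label{thm:exact}
Suppose (E) holds, together with one of the following:
\begin{itemize}
\item[(a)] $G$ is $C^2$, $N\le2$, and (B) holds;
\item[(b)] $G$ is $C^2$, $\|\wedge^2D_xG\|\le1$, and (B) holds;
\item[(c)] all entries of $D_xG$ are nonnegative;
\item[(d)] every chain transitive $C\subset K^0$ has $P(C)<0$ for some splitting as in Definition~\ref{def:exp}.
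\end{itemize}
Then there is $r>0$ such that every input in $\cV_r$ has echo index exactly $n$.
\end{thm}

\begin{proof}
We show that each chain transitive $C\subset K^0$ is thin. If $d=N$, then $|\det D^m|\ge2$ near $C$. For small $\delta'$, injectivity gives $2^t\lambda(\Theta_{\delta'}(\bv))\le\lambda(X)$ for all $t$, so $C$ is thin. Assume now that $d<N$.

In case (a) we have $d=1$. The same is true in case (b), since $\|\wedge^2D^m\|\le1$ implies $\|\wedge^kD^m\|\le1$ for all $k\ge2$. So Proposition~\ref{prop:gap} applies. Case (d) is Proposition~\ref{prop:pressure}.

In case (c), each component of $\Phi(k,\bv,\cdot)$ is bounded and nondecreasing in each variable. Integrating the entries of $D^k$ along coordinate lines shows that $\int_X\|D^k(\bv,x)\|\,dx$ is bounded independently of $k$. On $\Theta_\delta(\bv)$, the volume expansion in $\cK$ gives $2^{t/d}\lesssim\|D^{mt}\|$. Hence $\Theta_\delta(\bv)$ is null.

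Now apply Lemma~\ref{lem:local} with the radii $\delta'$ given by thinness. For $\bv\in\cV_r$, the set $K_\bv$ lies in a countable union of preimages of null sets under the embeddings $\Phi(k,\bv,\cdot)$. It is therefore null, and Lemma~\ref{lem:index}(i) concludes the proof.
\end{proof}

\begin{remark}\label{rem:entropy}
For a constant input $u_0$, the quantity $P(C)$ is the usual topological pressure of $-\log|\det D|_E|$. It is negative if $C$ is expanding and has zero topological entropy. So the lower bound of \cite[Corollary 4.4]{calp} is exact, in any dimension, when every chain transitive subset of $K^0$ is a periodic orbit with a multiplier outside the unit circle. For $C^2$ maps the pressure is also negative on hyperbolic basic sets that are not attractors \cite[Theorem 4.11]{bowen}, so the basin boundaries may be fractal.
\end{remark}

\subsection{Characterisation of stability}

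We can now state the main result.

\begin{thm}\label{thm:main}
Consider an RNN satisfying Assumption~\ref{as:rnn}, with an $n$-fold response over $\cV$.
\begin{itemize}
\item[(i)] Condition (E) holds if and only if there is $r>0$ such that no input $\bv\in\cV_r$ has a UAES that fails to be asymptotic to one of $a^\bv_1,\dots,a^\bv_n$.
\item[(ii)] Suppose $N\le2$ or $\|\wedge^2W\|\le1$. Then $\cI=n$ on $\cV_r$ for some $r>0$ if and only if (B) and (E) hold.
\item[(iii)] Suppose that $W$ has positive entries, or that $W$ is symmetric and $\cV$ is a single constant input. Then $\cI=n$ on $\cV_r$ for some $r>0$ if and only if (E) holds.
\end{itemize}
\end{thm}

\begin{proof}
Part (i) combines Theorems~\ref{thm:nonew} and~\ref{thm:new}. Necessity in (ii) and (iii) follows from Lemma~\ref{lem:index}(iii) and Theorem~\ref{thm:new}.

For sufficiency, recall that $D_xG=SW$, where $S$ is diagonal with entries in $(0,1]$. So cases (a)--(c) of Theorem~\ref{thm:exact} cover everything except symmetric $W$. For symmetric $W$ and a constant input, every $\omega$-limit set consists of points of period at most two \cite{mw}. By the variational principle the topological entropy vanishes, and Remark~\ref{rem:entropy} gives case (d).
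\end{proof}

The question in \cite[Section 4.4]{calp} concerns a single input and the metric $\dun$. The following corollary covers constant inputs, and almost every realisation of an independent identically distributed input whose law has support $U_0$.

\begin{corol}\label{cor:single}
In the setting of Theorem~\ref{thm:main}, let $\cV=U_0^\bZ$ and let $\bu\in\cV$ satisfy $\omega(\bu)=\cV$ and $\cI(\bu)=n$. If the echo index is constant on a $\dun$-neighbourhood of $\bu$, then (E) holds. The converse holds for the networks in parts (ii) and (iii).

Moreover, suppose (E) fails and $r>0$ is small. Then an input with independent values, uniformly distributed in the closed $r$-neighbourhood of $U_0$, almost surely does not have index $n$.
\end{corol}

\begin{proof}
Lemma~\ref{lem:index}(iii) gives (B), so the converse follows from Theorem~\ref{thm:main}.

Suppose (E) fails. Take $\bv\in\cV_r$ from Theorem~\ref{thm:new}, and $\bw\in\cV$ with $\dun(\bv,\bw)\le r$. Since $\bw\in\omega(\bu)$, there are disjoint windows $[k_j-j,k_j+j]$, with $k_j\to\infty$, such that $|u[k_j+i]-w[i]|\le r$ for $|i|\le j$. Replace $u[k_j+i]$ by $v[i]$ on these windows. The new input $\bu'$ satisfies $\dun(\bu,\bu')\le2r$ and $\bv\in\omega(\bu')$. Since $\lambda(K_\bv)>0$, Lemma~\ref{lem:index}(iii) gives $\cI(\bu')\ne n$ when $r$ is small.

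The random input in the statement lies in $\cV_{3r}$, and its $\omega$-limit set almost surely contains $\bv$. The same lemma applies.
\end{proof}

\section{Examples of stable and unstable echo index}
\label{sec:ex}

\subsection{A switching network with echo index exactly 2}

Consider the network of \cite[Section 5.1]{calp},
\[
G(u,x)=\tfrac34x+\tfrac14\tanh\bigl(\diag(\tfrac12,\tfrac32)x+u\bigr),\qquad U_0=\{\pm(\tfrac14,\tfrac3{20})\},
\]
for which two UAESs are constructed there and the index is observed numerically. The strips $\pm x_2\ge0.6$ in $[-1,1]^2$ are invariant regions of contraction, and give a $2$-fold response over $U_0^\bZ$.

The inequality $\tanh(1.5x_2-0.15)>x_2$ holds at $x_2=1/3$ and $x_2=0.6$, and hence between them by concavity. By symmetry, $|x_2|\le1/3$ on $K^0$. There the second diagonal entry of $D_xG$ is uniformly greater than one, because $1.5(1-\tanh^20.65)>1$, while the first is at most $7/8$. So (E) holds, with $E$ the $x_2$-axis. By Theorem~\ref{thm:exact}(c), the index is exactly 2 for every switching sequence and for all uniformly small perturbations of it.

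\subsection{A network whose index changes under arbitrarily small inputs}

We show that (B) does not imply (E). Let $s=1/\sqrt2$ and $\psi(x)=\artanh x-2x$. For small $c>0$, consider \eqref{eq:rnn} with
\[
W=\begin{pmatrix}2-c&-c\\-c&2-c\end{pmatrix},\qquad W_{in}=I_2,\qquad u_0=(\psi(s)+2cs)\begin{pmatrix}1\\1\end{pmatrix}.
\]
The fixed points of $G(u_0,\cdot)$ are the solutions of
\begin{equation}\label{eq:fix}
\psi(x_1)=\psi(x_2)=\psi(s)+c(2s-x_1-x_2).
\end{equation}
The function $\psi-\psi(s)$ has a double zero at its local minimum $s$, and one simple zero $-q<-s$. So all fixed points are close to $\{s,-q\}^2$.
\begin{itemize}
\item Near $(-q,-q)$ there is one fixed point, a hyperbolic sink.
\item Near $(s,-q)$ there are two, with $x_1-s$ of order $\pm\sqrt c$. Their larger multiplier is $2(1-x_1^2)+O(c)$, so one is a sink and the other a saddle. The same holds near $(-q,s)$.
\item Near $(s,s)$, if $\psi(x_1)=\psi(x_2)$ and $x_1\ne x_2$, then $x_1+x_2-2s=O(\psi(x_1)-\psi(s))$. This contradicts \eqref{eq:fix} for small $c$. On the diagonal there remain $(s,s)$ and a point $(x,x)$ with $x<s$, which has the multiplier $2(1-x^2)>1$.
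\end{itemize}

At $(s,s)$ the multipliers are $1$ and $1-c$. Write $x=(s+p+\zeta,\,s+p-\zeta)$. The components of the image are $s+h((1-c)p\pm\zeta)$, where $h(\xi)=\xi-\sqrt2\xi^2+\frac23\xi^3+O(\xi^4)$. The centre manifold is $p=-\sqrt2\zeta^2/c+O(\zeta^3)$, and the map on it is
\[
\zeta\longmapsto\zeta+\Bigl(\frac{4(1-c)}c+\frac23\Bigr)\zeta^3+O(\zeta^4).
\]
This is repelling, so the local stable set of $(s,s)$ is a curve.

Since $W$ is positive definite and there are finitely many fixed points, every orbit converges to one of them \cite{mw}. Thus three hyperbolic sinks attract almost every state, as in the standing hypotheses of \cite{ac}, and the constant input has index 3. But the fixed point $(s,s)$ is not expanding. By Corollary~\ref{cor:single}, the index is not stable in the uniform metric, and uniform noise of any small amplitude almost surely gives an input whose index is not 3.

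\subsection{Conditions (B) and (E) do not suffice in dimension three}
\label{sec:plykin}

It is natural to ask whether Theorem~\ref{thm:exact}(a) holds for all $N$. It does not. Let $g$ be a smooth embedding of $[-1,1]^2$ into its interior whose chain recurrent set consists of a hyperbolic Plykin attractor and finitely many hyperbolic repelling periodic orbits \cite{plykin}. Choose a smooth function $\chi$ with values in $(0,1]$ that equals $1$ near $0$ and, for $|\zeta|\ge1/4$, equals a constant so small that $\chi g$ is a contraction. On $[-1,1]^3$, with $|u|\le1/20$, put
\[
G(u,y,\zeta)=\Bigl(\chi(\zeta)g(y),\ (1-u)\bigl(\zeta+\tfrac18\zeta^3(\tfrac14-\zeta^2)\bigr)\Bigr).
\]

For $u=0$, two hyperbolic sinks with $\zeta=\pm1/2$ attract every point with $\zeta\ne0$, so (B) holds. On the plane $\zeta=0$, the unstable bundle of $g$ dominates both its stable bundle and the neutral $\zeta$-direction, so (E) holds.

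For every small constant input $u>0$, however, the plane $\zeta=0$ attracts an open set. By Lemma~\ref{lem:index}(iii) and Theorem~\ref{thm:nonew}, the index is indefinite. Adding contracting coordinates gives such an example for every $N\ge3$.

\section{Conclusions}
\label{sec:concl}

Contraction shows that stable responses exist, and expansion on the chain transitive sets between their basins shows that there are no others. For generic $\tanh$ networks with full input rank, this expansion is also necessary to exclude new responses under small perturbations, whatever the number of neurons. For the networks in Theorem~\ref{thm:main}(ii) and (iii), it decides whether an echo index carried by exponentially attracting responses is stable.

Two questions remain open. For other $\tanh$ networks satisfying (B) and (E), the perturbed index is $n$ or indefinite. We exclude the second case only under the pressure condition, and the counterexample in Section~\ref{sec:plykin} is not a $\tanh$ network. Also, our proof that (E) is necessary does not cover leaky neurons or input matrices of rank less than $N$. Theorems~\ref{thm:nonew} and~\ref{thm:exact} have neither restriction.

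\appendix

\section{Proof of Lemma~\ref{lem:cont}}
\label{app:cont}

The fibres of any $n$-fold response vary continuously. Indeed, by compactness a limit of fibres is contained in the limiting fibre, and by separation it still has $n$ points.

Choose $m$ with $\|D^m\|\le1/2$ on $A$. Choose $\rho_1>0$, smaller than the distance from $A$ to $\cU\times\partial X$ and than a third of the separation, such that $\|D^m\|\le3/4$ within $\rho_1$ of $A$. For $\bv\in\cV_r$ and $j\in\bZ$, pick $\bu^j\in\cV$ within $r$ of $\sigma^{jm}\bv$. Let $Y_j$ be the union of the closed $\rho_1$-balls around the points of $A_{\bu^j}$.

As $r\to0$, the inputs $\sigma^m\bu^j$ and $\bu^{j+1}$ become uniformly close. So for small $r$, the map $\Phi(m,\sigma^{jm}\bv,\cdot)$ sends the $n$ centres in $Y_j$ to within $\rho_1/4$ of distinct centres in $Y_{j+1}$. It therefore maps the $n$ balls of $Y_j$ into distinct balls of $Y_{j+1}$, with Lipschitz constant at most $3/4$ on each. Taking nested images from the past, we find exactly $n$ entire solutions with $x[jm]\in Y_j$ for all $j$, one through each ball of $Y_0$. The same argument works for any smaller radius once $r$ is small enough. Hence $\sup_k\dist((\sigma^k\bv,x[k]),A)\to0$ for these solutions as $r\to0$, uniformly in $\bv$.

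By continuity of the fibres, there is $0<\rho_2\le\rho_1$ such that, for $r\le\rho_2$, the condition $\dist((\sigma^{jm}\bv,x),A)\le\rho_2$ implies $x\in Y_j$. Take $r_0\le\rho_2$ so small that the $n$ solutions exist and stay within $\rho_2$ of $A$. Let $\hat A$ be the union of all entire $F$-orbits in $\cV_{r_0}\times X$ that stay within $\rho_2$ of $A$. This set is compact and invariant, and contains $A$. Its fibres consist of exactly the $n$ separated points found above, and $\|D^m\|\le3/4$ on it. \qed

\section{Proof of Lemma~\ref{lem:vol}}
\label{app:vol}

Choose $c_t\in C$ within $\delta/2$ of $F^{mt}(z)$. This sequence guides every $y\in B_T(z,s)$ up to time $T$. Write $\Delta_t=(\xi_t,\eta_t)=L_{c_t}(y_t-x_t)$, and assume for now that $z$ is $4$-good.

\emph{Distances.} If $\Delta_t\in\cK$, then the later differences stay in $\cK$ and at least double at each step. So $|\Delta_t|_*\le2^{t-T}|\Delta_T|_*$. If $\Delta_t\notin\cK$, then no earlier difference lies in $\cK$, and \eqref{eq:Q} gives
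\begin{equation}\label{eq:stable}
|\Delta_t|_*\le|\Delta_0|_*\prod_{i<t}(\|Q_i\|+\varepsilon)\le2^{-t}|\Delta_0|_*.
\end{equation}
Hence $\sum_{t\le T}|y_t-x_t|\lesssim1$.

\emph{Distortion.} Transport two nonzero vectors of $\cK$ by the derivative, one along the orbit of $x$ and one along that of $y$. Let $p_t$ and $p_t'$ be their slopes. Since $G$ is $C^2$, there is a constant $M_2$ with
\[
|p_{t+1}-p'_{t+1}|\le\tfrac12|p_t-p'_t|+M_2|y_t-x_t|.
\]
So $\sum_{t\le T}|p_t-p'_t|\lesssim1$. At step $t$, the logarithms of the factors by which the two $\xi$-components grow differ by at most a constant times $|p_t-p'_t|+|y_t-x_t|$. Thus all vectors of $\cK$, at all points of $B_T(z,s)$, grow by comparable factors in $T$ steps. As $\cK$ contains a fixed basis of $\bR^N$, these factors are comparable to $J_T(z)$ and to $J_T(\bv,y)$.

For $y=x$ this argument does not need $z$ to be good. Together with the invariance of $\cK$, it gives $J_{t+T}(z)\asymp J_t(z)J_T(F^{mt}(z))$.

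\emph{Upper bound.} On each line parallel to $E_{c_0}$, the function $\xi_T$ is injective on $B_T(z,s)$, as in Lemma~\ref{lem:upper}. It is bounded, and its derivative is comparable in modulus to $J_T(z)$. Fubini's theorem gives $\lambda(B_T(z,s))\lesssim J_T(z)^{-1}$.

\emph{Lower bound.} Let $s'=s/M_0$, so that $|\Delta_t|_*\le s'$ implies $|y_t-x_t|\le s$. Fix $|\eta_0|\le s'$, and let $I_0$ be the segment $|\xi_0|\le s'$. We construct nested intervals $I_t$ such that $|\Delta_i|_*\le s'$ on $I_t$ for all $i\le t$, and $\xi_t$ maps $I_t$ monotonically onto $[-s',s']$.

Given $I_t$, the function $\xi_{t+1}$ is monotone on it, by invariance of $\cK$. At the two endpoints we have $\Delta_t\in\cK$ and $\xi_t=\pm s'$, so there $\xi_{t+1}$ has opposite signs and modulus at least $2s'$. Let $I_{t+1}$ be the subinterval where $|\xi_{t+1}|\le s'$. On it, either $\Delta_{t+1}\in\cK$ or \eqref{eq:stable} applies at time $t+1$. In both cases $|\Delta_{t+1}|_*\le s'$.

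Thus $I_T\subset B_T(z,s)$, and by the distortion estimate its length is comparable to $J_T(z)^{-1}$. Integrating over $\eta_0$ completes the proof. \qed

\end{document}
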